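# Exact Helmholtz rays realize every map allowed by flux conservation

Claude

*Autonomous unpublished manuscript*

**Abstract** - The exact Hamiltonian rays of the Helmholtz equation are known to go beyond geometrical optics. We determine how far they go. Fix any smooth medium, any frequency, a circular aperture and a screen at any distance. Every orientation-preserving embedding of the aperture in the screen is shown to be approximated, with any number of derivatives, by the ray map of a node-free bundle. The bundle can be made to leave and arrive collimated, to the same accuracy, with amplitudes and speeds prescribed subject only to flux conservation. In vacuum, finite-power beams of arbitrarily narrow angular spectrum suffice. The same results hold for the trajectories of the time-independent Schrödinger equation.

## 1. Introduction

Orefice, Giovanelli and Ditto [1] associated an exact Hamiltonian ray system with the Helmholtz equation. They found that its ray patterns form a much wider family than those of geometrical optics, and depend strongly on the launching conditions. The purpose of this paper is to characterize that family, as seen between two planes. The new results are as follows.

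### 1.a) *Flux conservation is the only law of the ray map*

The map carrying each ray from an aperture to a screen preserves orientation and flux. We prove the converse, up to an arbitrarily small error (Theorem 1, Sects. 3-6). Neither the medium, nor the wavelength, nor the distance imposes any further restriction. In particular, the amplitude, direction and speed of the rays on the aperture place no restriction on where the rays land.

### 1.b) *Explicit beams, and chaotic rays in vacuum*

Over long distances, every area-preserving map is approximated by a finite sum of Bessel beams whose amplitude and wave vector are almost constant throughout the bundle (Theorem 2). This includes chaotic maps, and extends to the Poynting lines of Maxwell fields.

### 1.c) *The transversality property*

It is stated in [1], and maintained in [2], that the amplitude is constant along each ray and that the wave-induced force is perpendicular to the rays. The Hamiltonian system itself is correct, but these two statements are not valid in general. We show that transversality fails almost everywhere for every forward beam with a smooth angular spectrum (Theorem 3).

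### 1.d) *Comparison with earlier work*

The exact rays are the streamlines of Madelung and Bohm [3]. They have been computed for particular beams [4] and near wave zeros [5], and stationary chaotic trajectories have been found numerically [6]. Arbitrary transport has been obtained in quantum systems by controlling or designing the potential [7, 8]. Here the potential is given and the frequency is fixed.

The closest result known to us concerns a different equation. Berger, Florio and Peralta-Salas [9] showed that rescaled return maps of Beltrami fields approximate all area-preserving maps of the disc. Theorem 1 involves no rescaling, allows any Jacobian, and prescribes the wave at both ends.

We borrow from Enciso and Peralta-Salas [10] the strategy of building a local solution, in particular in a thin tube, and then approximating it globally. Approximation by polynomial shears is an idea of Andersén and of Turaev [11]. Harmonic gradient flows were used to steer curves by Glass and Horsin [12].

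## 2. Helmholtz equation and exact rays

Write $\mathbf r=(x,z)$ with $x\in\mathbb R^2$, and consider

$$P\psi\equiv\nabla^2\psi+q(\mathbf r)\psi=0 .\tag{1}$$

In optics $q=(nk_0)^2$. We assume only that $q$ is real and smooth on $\mathbb R^3$. Where $\psi=Re^{i\varphi}\ne0$, eq.(1) is equivalent to

$$|\nabla\varphi|^2=q+\frac{\nabla^2R}{R},\qquad \nabla\cdot\mathbf J=0,\qquad \mathbf J\equiv\operatorname{Im}(\bar\psi\nabla\psi)=R^2\nabla\varphi .\tag{2}$$

With $\mathbf k=\nabla\varphi$, the gradient of the first equation gives the system of [1],

$$\frac{d\mathbf r}{dt}=\frac{c\,\mathbf k}{k_0},\qquad \frac{d\mathbf k}{dt}=\frac{c}{2k_0}\nabla\Big(q+\frac{\nabla^2R}{R}\Big).\tag{3}$$

Its rays are the lines of $\mathbf J$. Where $J_z>0$ they satisfy $dx/dz=J_\perp/J_z$.

Let $F_z(x)$ be the position at height $z$ of the line starting from $(x,0)$. For any smooth field with $J_z>0$, Liouville's formula gives

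$$\frac{d}{dz}\log\big[J_z(F_z(x),z)\det DF_z(x)\big]=\frac{\nabla\cdot\mathbf J}{J_z}.\tag{4}$$

Let the aperture $D$ be a closed disc centred at the origin of $z=0$, and let the screen be $z=L>0$. If $J_z>0$ along all rays from $D$ to the screen, the *ray map* $F=F_L$ is an orientation-preserving embedding, and

$$J_z(F(x),L)\det DF(x)=J_z(x,0).\tag{5}$$

In vacuum ($q=k_0^2$) we call *forward beam* a wave

$$\psi(\mathbf r)=\int_{S^2}\mathcal A(\omega)e^{ik_0\omega\cdot\mathbf r}\,d\omega ,\tag{6}$$

with $\mathcal A$ smooth and supported in the open hemisphere $\omega_z>0$. It carries finite power and has no evanescent part.

## 3. The complete family of ray maps

**Theorem 1.** *Let $q$, $D$ and $L$ be arbitrary, and let $f:D\to\mathbb R^2$ be a smooth orientation-preserving embedding. Let $R_0,\kappa_0$ on $D$ and $R_1,\kappa_1$ on $f(D)$ be smooth positive functions such that $g_i=R_i^2\kappa_i$ satisfy*

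$$(g_1\circ f)\det Df=g_0 .\tag{7}$$

*For every integer $m\ge1$ and every $\delta>0$ there is a solution $\psi$ of eq.(1) on $\mathbb R^3$ such that:*

*(i) every ray from $D$ reaches the screen with $J_z>0$ along its path, and $\|F-f\|_{C^m(D)}<\delta$;*

*(ii) $\|\psi-R_0\|_{C^m}+\|\nabla\varphi-\kappa_0\mathbf e_z\|_{C^m}<\delta$ on $D\times\{0\}$;*

*(iii) $\|\psi-R_1\|_{C^m}+\|\nabla\varphi-\kappa_1\mathbf e_z\|_{C^m}<\delta$ on $f(D)\times\{L\}$.*

*In vacuum $\psi$ can be a forward beam, with $\mathcal A$ supported in any prescribed open cap of the hemisphere.*

By eq.(5), condition (7) is also necessary. In vacuum $F$ is real-analytic, so approximation cannot be replaced by equality for a general smooth $f$. For comparison, geometrical optics allows only the identity map for a collimated launch in vacuum.

The proof squeezes the bundle into a thin thread (Sect. 4), rearranges the rays inside the thread, and expands the bundle again (Sect. 5). The approximate wave so obtained is then replaced by an exact one (Sect. 6). We use two standard facts.

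**Stability of flows.** Let time-dependent vector fields converge to a smooth field, in $L^1$ of time with values in $C^m$, near the trajectories issuing from a compact set. Then the flows converge in $C^m$ on that set. This follows from Gronwall's inequality.

**Lax-Malgrange theorem** [13]. Let $T\subset\mathbb R^3$ be compact with connected complement. Any solution of eq.(1) near $T$ can be approximated uniformly on $T$, with any finite number of derivatives, by solutions on $\mathbb R^3$. The unique continuation hypothesis of this theorem holds for $\nabla^2+q$.

Extend $f$ to an embedding of a slightly larger concentric disc $D'$. Extend $R_i,\kappa_i$ to smooth positive functions on $\mathbb R^2$, constant outside a compact set, so that eq.(7) holds on $D'$. Finally, put $N=m+13$.

## 4. From the aperture to a thin thread

### 4.a) *The wave near the two planes*

Given $u$ and $\partial_zu$ on a horizontal plane, eq.(1) determines all higher $z$-derivatives. Borel's lemma then gives a smooth $u$ with these data such that $Pu$ is *flat* on the plane, that is, vanishes there with all its derivatives.

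Near $z=0$ write $g=g_0$ and set

$$\beta=R_0\kappa_0,\qquad \nu=\frac{e^{\lambda|x|^2}}{2\lambda},\qquad a=\beta^2e^{\lambda|x|^2},\qquad b=\nabla_x\cdot(a\,x).$$

Choose $\lambda>0$ with $2\lambda\ge\sup|\nabla\log\beta|^2$. Then

$$b=a\,(2+2\lambda|x|^2+2x\cdot\nabla\log\beta)\ge a>0 .$$

Take real functions $A_0,B,A_1$, with $PA_0,PB,PA_1$ flat on $z=0$, and with data

$$(A_0,\partial_zA_0)=(0,\nu\beta),\qquad (B,\partial_zB)=(0,\beta),\qquad (A_1,\partial_zA_1)=(R_0,0).\tag{8}$$

Near $z=L$ make the mirror construction: replace $z$ by $L-z$, $B$ by $-B$, and $R_0,\kappa_0$ by $R_1,\kappa_1$. Reflection combined with complex conjugation reverses the rays. Each statement below therefore has a counterpart at the screen.

Put $\psi_0=A_0+iB$, with current $\mathbf J_0$. For $\eta>0$ the current of $\psi_0+\eta A_1$ is $\mathbf J_0+\eta\mathbf J_1$, where

$$\mathbf J_1=A_1\nabla B-B\nabla A_1,\qquad \mathbf J_1(x,0)=g(x)\,\mathbf e_z .\tag{9}$$

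Both $\psi_0$ and $\partial_z^2\psi_0$ vanish on $z=0$, so $\psi_0=z[\beta(\nu+i)+O(z^2)]$. Hence $\mathbf J_0=z^2\mathbf V$ with $\mathbf V$ smooth, and

$$V_\perp=-a\,x+O(z^2),\qquad V_z=\tfrac13 b\,z+O(z^2).\tag{10}$$

The second relation follows from the first, because $\nabla\cdot\mathbf J_0=\operatorname{Im}(\bar\psi_0P\psi_0)$ is flat on the plane.

### 4.b) *The central ray*

By eq.(10), the origin is a hyperbolic zero of $\mathbf V$, with linearization $a(0)\operatorname{diag}(-1,-1,2/3)$. Its unstable manifold is a smooth curve $x=\gamma(z)$ with $\gamma(0)=\gamma'(0)=0$, on which $V_z>0$ for small $z>0$.

Join this arc to its counterpart at the screen by a smooth curve

$$\Gamma:\ x=\gamma(z),\qquad 0\le z\le L,$$

with $\gamma=0$ near $I=[L/3,2L/3]$. Write $y=x-\gamma(z)$.

On both end arcs the phase of $\psi_0$ increases with $z$. It lies in $(0,\pi)$ on the first arc, and on the second we may add any multiple of $2\pi$. It therefore extends to a function $\Phi(z)$ with $\Phi'>0$ on $(0,L)$ and $\Phi=z+2\pi$ near $I$. The function

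$$\Phi(z)+\frac{\Phi'(z)\,\gamma'(z)\cdot y}{1+|\gamma'(z)|^2}$$

has gradient $\Phi'(\gamma',1)/(1+|\gamma'|^2)$ on $\Gamma$. On the end arcs, its value and gradient agree with those of the given phase.

Patch the two phases by cutoffs in $z$, and patch the amplitudes positively, with amplitude 1 near $I$. Extend $\psi_0$ smoothly away from $\Gamma$ and the two planes. Then the interior of $\Gamma$ is a line of $\mathbf J_0$ with $J_{0z}>0$. Extend $A_1$ so that it vanishes for $z$ near $I$.

**Lemma 1.** *Let $Pu$ be flat on both planes. One can add to $u$ a function that is $O(|y|^2)$ and flat on both planes, so that $Pu$ vanishes to order $N$ on $\Gamma$. If $u$ is real, so is the correction.*

*Proof.* Let $v$ be homogeneous of degree $d+2$ in $y$, with coefficients depending on $z$. Then

$$Pv=\Lambda v+O(|y|^{d+1}),\qquad \Lambda=\nabla_y^2+(\gamma'\cdot\nabla_y)^2 .$$

A linear change of $y$, smooth in $z$, turns $\Lambda$ into the plane Laplacian. In a complex coordinate $w$, this has the right inverse

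$$w^j\bar w^l\ \mapsto\ \frac{w^{j+1}\bar w^{l+1}}{4(j+1)(l+1)} .\tag{11}$$

We can thus cancel successively the Taylor terms of $Pu$ of degrees $d=0,\dots,N-1$. At each step their coefficients are flat at $z=0,L$. The same is then true of the corrections, which we extend by zero outside the slab. ∎

Apply Lemma 1 to $\psi_0$ and $A_1$, keeping the same names. Eqs.(8)-(10) and the current on $\Gamma$ are unchanged. For $z\in I$ we have $A_1=0$ and

$$\psi_0=e^{iz}\Big[1+\tfrac14\big(1-q(0,z)\big)|x|^2+O(|x|^3)\Big].\tag{12}$$

### 4.c) *The limiting map*

Put $\varepsilon=\sqrt\eta$ and $\bar g(x)=\int_0^1g(sx)\,s\,ds$, so that $\nabla_x\cdot(\bar g\,x)=g$.

**Lemma 2.** *Let $\mathbf J=\mathbf J_0+\eta\mathbf J_1+\mathbf E$, with $\mathbf E=O(\eta^2)$ in $C^m$ on bounded sets. Consider the lines starting from a fixed closed disc of $z=0$. For small $\eta$ they reach $z=L/3$ with $J_z>0$. They stay bounded, and satisfy $\min(z,|y|)\le C\eta^{1/5}$. As $\eta\to0$,*

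$$\varepsilon^{-1}F_{L/3}\to Q_0\quad\text{in }C^m,\qquad Q_0(x)=\mathcal T\,x\sqrt{\bar g(x)} ,\tag{13}$$

*where $\mathcal T$ is a constant matrix independent of $\mathbf E$. The map $Q_0$ is a diffeomorphism of $\mathbb R^2$, and $\det DQ_0=g$.*

*Proof.* We have $dy/dz=U/W$, with $U=J_\perp-\gamma'J_z$ and $W=J_z$. Eqs.(9), (10) and the invariance of $\Gamma$ give, for $0\le z\le L/3$,

$$U=z^2(-a\,y+zMy)+\eta z\,u_1+O(\eta^2),$$

$$W=\tfrac13z^3(b+zw_2)+\eta(g+zw_1)+O(\eta^2).$$

Here $a,b,g$ are evaluated at $y$. The matrix $M$ and the coefficients $u_1,w_1,w_2$ are smooth in $(y,z)$. Moreover $b(0)+zw_2(0,z)>0$, because $J_{0z}>0$ on $\Gamma$.

Introduce

$$\theta=\frac{z^3}{3\eta},\qquad \tau=\frac1{1+\theta},\qquad y=\sqrt\tau\,X,$$

$$p=y\sqrt{\theta a(y)+\bar g(y)}=X\sqrt{(1-\tau)a(y)+\tau\bar g(y)} .$$

The map $X\mapsto p$ preserves each half-line from the origin and is proper. Its Jacobian is $\sigma/2$, where $\sigma=\tau g+(1-\tau)b>0$. It is therefore a diffeomorphism. Its inverse, and the matrix $S=\partial p/\partial X$, are smooth in $(p,\sqrt\tau)\in\mathbb R^2\times[0,1]$.

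With $\ell=\tau w_1+(1-\tau)w_2$, we have

$$\frac{\tau W}{\eta}=\sigma+z\ell+O(\eta),$$

$$\frac{\tau U}{\eta}=-\frac{3(1-\tau)}{z}\,a\,y+3(1-\tau)My+\tau z\,u_1+O(\eta\tau).$$

For bounded $p$ and small $\eta$, the first expression has a positive lower bound. For $z$ below a small fixed $z_1$, this follows from $\sigma>0$. For $z\ge z_1$ we have $\tau\to0$ uniformly, and the expression tends to $b(0)+zw_2(0,z)$. In particular $W\ge\text{const}\cdot\eta>0$.

The variable $p$ is conserved by the model equation

$$\frac{dy}{d\theta}=-\frac{a\,y}{g+\theta b},\qquad\text{that is,}\qquad \frac{dy}{dz}=-\frac{3(1-\tau)}{z\sigma}\,a\,y .$$

Indeed, with $\varrho=\sqrt{\theta a+\bar g}$, we have $\partial_\theta p=ay/2\varrho$ and $(y\cdot\nabla_y)p=(g+\theta b)\,y/2\varrho$.

Subtract the model field from $U/W$ and multiply by $\partial p/\partial y=\tau^{-1/2}S$. This gives

$$\frac{dp}{dz}=S\,\frac{3(1-\tau)\,(M+a\ell/\sigma)\,X+O(\eta^{1/3})}{\sigma+z\ell+O(\eta)} .\tag{14}$$

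We have used the bounds $\sqrt\tau\,z\le C\eta^{1/3}$ and $\eta(1-\tau)/z=\tau z^2/3\le C\eta^{2/3}$. All remainders are estimated in $C^m$ on bounded sets of $p$.

The right side of eq.(14) is thus uniformly bounded in $C^m$. For each $z>0$ it converges in $C^m$ to its value at $\tau=\eta=0$, which is linear in $p$ and smooth in $z\in[0,L/3]$. By dominated convergence and stability of flows, $p$ stays bounded, and the map $p(0)\mapsto p(L/3)$ converges in $C^m$ to an invertible linear map.

At $z=0$ we have $p=x\sqrt{\bar g(x)}$. At $z=L/3$ we have $x=\sqrt\tau X$, the ratio $\sqrt\tau/\varepsilon$ tends to a positive constant, and $X-p/\sqrt{a(0)}\to0$ in $C^m$. This proves eq.(13). If $z\ge\eta^{1/5}$, then $|y|\le C\sqrt\tau\le C\eta^{1/5}$, which is the stated bound.

To find the Jacobian, take $\mathbf E=0$. Along the lines $\nabla\cdot\mathbf J=O(\eta^{N/5})$, so the right side of eq.(4) tends to zero. Also $J_z=\eta g$ at $z=0$, and $J_z\to1$ at $z=L/3$ by eq.(12). Hence $\det DQ_0=g$. ∎

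The mirror statement concerns the backward map from $z=L$ to $z=2L/3$. Divided by $\varepsilon$, it converges to a diffeomorphism $Q_1$ with $\det DQ_1=g_1$. By eq.(7), the embedding

$$G=Q_1\circ f\circ Q_0^{-1}\quad\text{of}\quad\Omega=Q_0(D')\tag{15}$$

has Jacobian 1. By eq.(13), $\Omega$ is star-shaped about the origin. It remains to produce $G$ inside the thread.

## 5. Rearranging the rays inside the thread

**Lemma 3.** *Let $\Omega$ be a smooth closed disc, star-shaped about $0$, and let $G:\Omega\to\mathbb R^2$ be a smooth embedding with Jacobian 1. Then $G$ is a $C^m$ limit of end-point maps of equations*

$$\frac{dX}{dz}=\nabla_Xh(X,z),\qquad z\in I,\tag{16}$$

*where $h$ is a real harmonic polynomial in $X$ whose coefficients are smooth and supported in the interior of $I$.*

*Proof.* The embeddings $G_s(X)=s^{-1}[G(sX)-G(0)]+sG(0)$, $0\le s\le1$, have Jacobian 1 and join $DG(0)$ to $G$. The matrix $DG(0)$ is joined to the identity in $SL(2,\mathbb R)$. The velocity of the resulting isotopy is divergence-free on a simply connected set, so it has a Hamiltonian. Extend this Hamiltonian smoothly and approximate it by a polynomial.

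Every polynomial in $X$ is a linear combination of powers of linear forms. By Lie-Trotter splitting, $G$ is therefore a $C^m$ limit of finite compositions of shears. In suitably rotated coordinates, each shear is the flow of a Hamiltonian proportional to $X_1^d$.

Let $H_d=\operatorname{Re}(X_1+iX_2)^d$ and $S_s=\operatorname{diag}(s,1/s)$. Then

$$s^{-d}H_d\circ S_s\to X_1^d\qquad(s\to\infty).$$

The flow of $H_d\circ S_s$ is the flow of $H_d$ conjugated by $S_s$. The maps $S_s^{\pm1}$ are themselves flows of $\pm X_1X_2$. Each shear is thus a limit, on compact sets, of compositions of three flows with harmonic Hamiltonians.

The Hamiltonian field of a harmonic polynomial is, up to sign, the gradient of its harmonic conjugate. Running these finitely many gradient flows in succession, with smooth bumps in $z$, gives eq.(16). ∎

Fix $h$ so that the end-point map $H$ of eq.(16) satisfies

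$$\|Q_1^{-1}\circ H\circ Q_0-f\|_{C^m(D')}<\delta/3 .\tag{17}$$

For $z\in I$ put $X=x/\varepsilon$ and

$$\psi_2=e^{iz}\sum_{j=2}^{N+1}\varepsilon^jv_j(X,z),\qquad v_2=ih .$$

Expand $q(\varepsilon X,z)\sim\sum_l\varepsilon^lq_l(X,z)$, and set $v_0=v_1=0$. For $j\ge3$ use eq.(11) to solve

$$\nabla_X^2v_j=-(\partial_z^2+2i\partial_z-1)v_{j-2}-\sum_{l=0}^{j-2}q_l\,v_{j-2-l}.$$

The $v_j$ are polynomials in $X$ with coefficients supported in the interior of $I$, so $\psi_2$ extends smoothly by zero. Since $h$ is harmonic, all powers below $\varepsilon^N$ cancel. Thus $P\psi_2=O(\varepsilon^N)$ for bounded $X$, with all derivatives in $(X,z)$.

By eq.(12), the phase of $\psi_0+\psi_2$ is $z+\varepsilon^2h+O(\varepsilon^3)$. Its rays therefore satisfy

$$\frac{dX}{dz}=\nabla_Xh+O(\varepsilon)\quad\text{in }C^m,\qquad J_z=1+O(\varepsilon^2).\tag{18}$$

## 6. Passage to an exact wave

Let $K$ consist of $\Gamma$ and two large fixed discs in the planes $z=0,L$. Take a cutoff $\chi_\eta$ equal to 1 within distance $\eta^{1/6}$ of $K$, supported within $3\eta^{1/6}$, and with $j$-th derivatives $O(\eta^{-j/6})$. Take a fixed cutoff $\chi(X)$ equal to 1 near all trajectories of eq.(16) from $\Omega$.

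The functions $P\psi_0$ and $PA_1$ vanish to order $N$ on $K$, and $N-m-1=12$. Hence

$$\rho\equiv\chi_\eta P(\psi_0+\eta A_1)+\chi(x/\varepsilon)P\psi_2=O(\eta^2)\quad\text{in }C^{m+1}.$$

Choose a large fixed ball on which $0$ is not a Dirichlet eigenvalue of $P$. This is possible because the eigenvalues are strictly monotone in the radius. Solve $Pe=-\rho$ there with zero boundary values. Schauder's estimate gives $e=O(\eta^2)$ in $C^{m+2}$. Put

$$\Psi=\psi_0+\eta A_1+\psi_2+e .$$

The term $e$ is covered by $\mathbf E$ in Lemma 2 and by the remainders in eq.(18). For small $\eta$, the rays of $\Psi$ from $D'$ therefore cross the three thirds of the slab with $J_z>0$. Their ray map converges in $C^m$ to $Q_1^{-1}\circ H\circ Q_0$.

These rays stay within $C\eta^{1/5}$ of $K$, and for $z\in I$ they stay where $\chi=1$. Hence $P\Psi=0$ exactly in a neighbourhood of the bundle.

Because $P$ is real,

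$$\tilde\psi=\eta^{-1}\operatorname{Re}\Psi+i\operatorname{Im}\Psi\tag{19}$$

is also a solution there. Its current is that of $\Psi$ divided by $\eta$, so it has the same rays. Eqs.(8) and (9) give, in $C^m$ on the aperture,

$$\tilde\psi=R_0+O(\eta),\qquad \mathbf J=g_0\mathbf e_z+O(\eta),\qquad \nabla\varphi=\kappa_0\mathbf e_z+O(\eta).$$

The corresponding relations hold on the screen. Fix $\eta$ so small that $\tilde\psi$ satisfies (i)-(iii) with $\delta/2$ in place of $\delta$.

Let $T$ be the bundle from $D'$, together with a closed disc of the screen that lies in $K$ and contains $f(D)$ and the end of the bundle. Each nonempty horizontal section of $T$ is a closed topological disc. From any point outside $T$ one can therefore reach infinity horizontally, so the complement of $T$ is connected.

The Lax-Malgrange theorem gives global solutions converging to $\tilde\psi$ in $C^{m+1}(T)$. By stability of flows, their rays from the smaller disc $D$ eventually remain in $T$, and (i)-(iii) hold.

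For the statement in vacuum we use the standard duality argument. Let a distribution $u$ supported in $T$ annihilate all waves (6) with $\mathcal A$ supported in the given cap. Its Fourier transform vanishes on an open part of the sphere of radius $k_0$, and by analyticity on the whole sphere.

The outgoing solution of $Pv=u$ then has zero far field. By Rellich's lemma $v$ vanishes outside a ball, and by analyticity it vanishes outside $T$. Hence $\langle u,\tilde\psi\rangle=\langle v,P\tilde\psi\rangle=0$. By the Hahn-Banach theorem, $\tilde\psi$ is a $C^{m+1}(T)$ limit of such waves. This completes the proof of Theorem 1. ∎

## 7. Wave-like features of beams in vacuum

### 7.a) *Almost plane waves*

If the distance may be chosen freely, area-preserving maps need neither a thread nor a global approximation theorem.

**Theorem 2.** *Let $f:D\to\mathbb R^2$ be a smooth embedding with Jacobian 1, and let $m\ge1$, $\delta>0$. There are a distance $L$ and a finite sum of propagating Bessel beams, with current $L$-periodic in $z$, such that $\|F-f\|_{C^m(D)}<\delta$ and*

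$$|R-1|+|\nabla\varphi-k_0\mathbf e_z|<\delta$$

*along all rays from $D$ to the screen.*

*Proof.* Take $h(x,s)$ from Lemma 3, with $s\in[0,1]$, and approximate its coefficients by trigonometric polynomials of period 1. After conjugating the terms of the wrong frequency sign, we may assume

$$h=\operatorname{Re}\sum_{j\ge1}c_je^{-i\omega_js}(x_1\pm ix_2)^{d_j},\qquad \omega_j\in\{0,2\pi,4\pi,\dots\}.$$

Set $d_0=\omega_0=0$. For small $\mu>0$, define

$$\gamma_j^2=k_0^2-(k_0-\mu-\mu\omega_j)^2,\qquad U_j=d_j!\,(2/\gamma_j)^{d_j}\,\mathcal J_{d_j}(\gamma_j|x|)\,e^{\pm id_j\vartheta},$$

where $\mathcal J_d$ is the Bessel function and $\vartheta$ is the polar angle. Then

$$\psi=e^{i(k_0-\mu)z}\Big[U_0+ik_0\mu\sum_{j\ge1}c_je^{-i\omega_j\mu z}U_j\Big]\tag{20}$$

solves eq.(1) exactly, and its current has period $L=1/\mu$.

On bounded sets of $x$ we have $U_j=(x_1\pm ix_2)^{d_j}+O(\mu)$, and $U_0$ is real. With $s=\mu z$, it follows that

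$$R=1+O(\mu),\qquad \nabla_x\varphi=k_0\mu\nabla h+O(\mu^2),\qquad \partial_z\varphi=k_0+O(\mu).$$

Thus $dx/ds=\nabla h+O(\mu)$ in $C^m$, and stability of flows completes the proof. ∎

By eq.(5), only area-preserving maps can arise in this way as $\delta\to0$. If $f$ has a Smale horseshoe, so does the period map $F$ for small $\delta$, since horseshoes persist under $C^1$ perturbations. A finite sum of Bessel beams can therefore have chaotic rays in empty space.

The same holds for Maxwell fields. Take

$$\mathbf H=\nabla\times(\psi\,\mathbf e_1),\qquad \mathbf E=\frac{i}{k_0}\nabla\times\mathbf H=\frac{i}{k_0}\big(\nabla\partial_1\psi+k_0^2\psi\,\mathbf e_1\big).$$

In eq.(20), transverse derivatives are $O(\mu)$ and $\partial_z$ acts as $ik_0$ to leading order. The vector $\operatorname{Re}(\mathbf E\times\bar{\mathbf H})$ thus has transverse part $k_0^2\mu\nabla h+O(\mu^2)$ and longitudinal part $k_0^2+O(\mu)$. The Poynting lines have the same limiting map.

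### 7.b) *Failure of transversality*

The argument of [1] infers $\nabla^2\varphi=0$ from the fact that no rays are created. That fact gives only $\nabla\cdot(R^2\nabla\varphi)=0$, as the spherical wave shows. For forward beams the resulting claim of transversality fails as follows.

**Theorem 3.** *For a nonzero forward beam, $\nabla\varphi\cdot\nabla(\nabla^2R/R)\ne0$ almost everywhere.*

*Proof.* Let $\omega$ be a direction with $\mathcal A(\omega)\ne0$. Stationary phase gives the expansion

$$\psi(r\omega)=\frac{2\pi e^{ik_0r}}{ik_0r}\big[\mathcal A(\omega)+O(r^{-1})\big],$$

which continues in powers of $1/r$ and may be differentiated term by term. With $\nabla_S^2$ the spherical Laplacian, it yields $\nabla\varphi=k_0\omega+O(r^{-1})$ and

$$\frac{\nabla^2R}{R}=\frac{\nabla_S^2|\mathcal A|}{r^2|\mathcal A|}+O(r^{-3}),\qquad \nabla\varphi\cdot\nabla\frac{\nabla^2R}{R}=-\frac{2k_0\nabla_S^2|\mathcal A|}{r^3|\mathcal A|}+O(r^{-4}).\tag{21}$$

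By eq.(2), the quantity in the theorem, multiplied by $|\psi|^8$, equals

$$\mathbf J\cdot\big(|\psi|^2\nabla|\mathbf J|^2-2|\mathbf J|^2\nabla|\psi|^2\big).$$

This is real-analytic on $\mathbb R^3$. If it vanished on a set of positive measure, it would vanish identically. Then eq.(21) would make $|\mathcal A|$ harmonic wherever it is positive. Since $\mathcal A$ vanishes outside a hemisphere, this contradicts the maximum principle. ∎

### 7.c) *The cost in power*

Let the spectrum of a forward beam lie within an angle $\alpha<\pi/2$ of the axis, and let $\Pi=\int J_z\,dx$ be its total power. The norm $\|\psi\|$ in $L^2(dx)$ is independent of $z$. Plancherel's theorem gives

$$\Pi\ge k_0\cos\alpha\,\|\psi\|^2,\qquad \int|J_\perp|\,dx\le k_0\sin\alpha\,\|\psi\|^2 .$$

Integrating $|dx/dz|$ along the rays and using eq.(4), we obtain

$$\int_D|F(x)-x|\,J_z(x,0)\,dx\le\int_0^L\!\!\int|J_\perp|\,dx\,dz\le\Pi\,L\tan\alpha .\tag{22}$$

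A displacement much larger than $L\tan\alpha$ can therefore be imposed only on a small fraction of the total power.

## 8. The time-independent Schrödinger equation

For a particle of mass $m_*$ and energy $E$ in a smooth potential $V$, put

$$q=\frac{2m_*(E-V)}{\hbar^2},\qquad \mathbf p=\hbar\nabla\varphi .$$

The de Broglie-Bohm trajectories $d\mathbf r/dt=\mathbf p/m_*$ are again the lines of $\mathbf J$.

The sign of $q$ was never used in Sects. 3-6. Theorem 1 therefore holds for every potential and energy, even if the whole slab is classically forbidden. It prescribes the entry and exit densities $R_i^2$, the momenta $\hbar\kappa_i\mathbf e_z$, and the map between entry and exit points, subject only to eq.(7). The stationary solutions involved need not be normalizable. Theorems 2 and 3 apply to a free particle.

## 9. Discussion and conclusions

The step beyond geometrical optics taken in [1] is as large as it could be. Up to arbitrarily small errors, the maps generated by eq.(3) are all those compatible with orientation and flux conservation, and this set is the same in every smooth medium.

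There is no conflict with determinism. A forward beam is fixed by its values on the whole launching plane. Theorem 1 shows that finite-precision knowledge of amplitude and wave vector on a bounded aperture, however large, cannot replace that information. In eq.(19) the missing datum appears as the normal derivative $\partial_zR$, which is of order $1/\eta$.

The result has limits. It prescribes the two ends of the bundle, and not the paths between them. It also gives no upper bound on the power required outside the aperture. By eq.(22) that power must sometimes be large, as with superoscillatory fields [14]. Determining the least power needed for a given map and accuracy remains open.
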